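\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ssp}{\mathfrak{s}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\DB}{\overline{\partial}}
\newcommand{\tU}{\widetilde{U}}

\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem*{theon}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ddet}{Det}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Counting real rational curves without gluing]{Counting real rational curves on real symplectic $K3$ surfaces: invariance without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
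\keywords{Real rational pseudo-holomorphic curves, Welschinger invariants, $K3$ surfaces, covering spaces}

\begin{abstract}
We give a short proof of Cr\'etois's theorem that the signed count of real rational curves in a primitive class, along a loop of real $Spin$ symplectic $4$-manifolds with vanishing first Chern class, is a deformation invariant. Passing to the universal cover of a neighborhood of each reducible curve reduces the problem to two $(-2)$-spheres meeting once. No gluing theorem and no virtual technique is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a closed $4$-manifold with an involution $c_X$, and let $\Omega=(\omega_t)_{t\in S^1}$ be a loop of symplectic forms with vanishing first Chern class such that $c_X^*\omega_t=-\omega_t$. A generic real almost-complex structure tamed by one of these forms carries no rational curve, so Welschinger's construction \cite{wel1} has nothing to count. For real projective $K3$ surfaces, Kharlamov and R\u{a}sdeaconu \cite{kharlr} obtained an invariant by counting the real rational curves of a primitive linear system. Cr\'etois \cite{cretois} gave a symplectic version. He takes a generic loop $\gamma$ of real almost-complex structures, each tamed by some $\omega_t$, and counts the real rational curves of class $d$ met along $\gamma$, with signs coming from an oriented real $Spin$ structure $\ssp$. The main theorem of his paper concerns the resulting integer $\chi_d^{\ssp}(X,\Omega,c_X;\gamma)$.

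\begin{theon}[Cr\'etois]
Let $(X,\Omega,c_X)$ be as above and let $\ssp$ be an oriented real $Spin$ structure on $(X,c_X)$. If $d\in H_2(X,\Z)$ is primitive and $(c_X)_*d=-d$, then $\chi_d^{\ssp}(X,\Omega,c_X;\gamma)$ is well defined, and homotopies of $\gamma$ and $\Omega$ leave it unchanged.
\end{theon}

The difficulty is that, during a homotopy, the curves degenerate to reducible curves $k_1C_1+k_2C_2$ with arbitrary multiplicities. The argument of \cite{cretois}, the only one we know of, thickens the moduli space near each limiting stable map, applies a gluing theorem with many nodes, and then checks that gluing respects the orientations. This last step requires a linear gluing theory and an orientation of the real Deligne--Mumford space.

We give a proof which uses none of this (see Theorems \ref{first} and \ref{second}). It is an induction on the \emph{weight} $k_1+k_2$. The rational curves close to $C_1\cup C_2$ lift to the universal cover of a neighborhood, which is a plumbing of $(-2)$-spheres along a tree. There we are free to perturb the almost-complex structure without respecting the deck transformations. A generic two-parameter family never carries three rational curves at once. Hence, if the lift of the limit involves three spheres or more, the perturbation lowers the weight. If it involves two, the adjunction formula forces both multiplicities to be $1$. Only two $(-2)$-spheres meeting once remain, and we treat them in an explicit holomorphic model.

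Several ingredients have precedents. The signs are those of \cite{cretois}, and \S\ref{prooffirst} is a condensed version of their construction. Bryan and Leung \cite[\S 5]{bryanleung} lift stable maps from a nodal curve to a chain of spheres, and universal covers play a similar role for quivers \cite{weist}. Splitting a complicated wall-crossing into elementary ones by a perturbation is familiar from scattering diagrams \cite{gps}. Our localized counts resemble the clusters of Ionel and Parker \cite{ionelparker}. Comparing a one-nodal degeneration with an algebraic model is a device of Welschinger (see \cite[Proposition 2.14]{wel1} and \cite[Proposition 2.10]{wel2}). Our contribution is the induction which combines the lifting with the perturbation.

We do not return to the comparison with the count of \cite{kharlr} made in \cite{cretois}, and we do not consider non-primitive classes.

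\section{Definition of the count}

\subsection{Moduli spaces of real rational curves}\label{moduli}

The induction passes through open manifolds. So let $X$ be an oriented $4$-manifold without boundary, not necessarily compact, with an orientation preserving involution $c_X$ whose fixed locus we call $\R X$. Let $Q\subset X$ be an invariant compact set, with interior $Q^\circ$. We denote by $\J$ the space of smooth almost-complex structures $J$ on $X$ which induce the orientation, satisfy $dc_X\circ J=-J\circ dc_X$ and $c_1(TX,J)=0$, and are tamed along $Q$ by some closed $2$-form on $X$. It carries the $C^\infty_{loc}$ topology.

Let $(S,j)$ be the Riemann sphere. A \emph{$J$-curve} is the image of a simple $J$-holomorphic map $u:S\to X$. It is \emph{real} if it is invariant under $c_X$. In that case $c_X\circ u=u\circ c_S$ for a unique anti-holomorphic involution $c_S$ of $S$, whose fixed locus $\R S$ is a circle or is empty. Besides the usual Fredholm theory of simple curves \cite[Chapter 3]{MDS}, we use four classical facts.

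\begin{itemize}
\item[(F1)] Let $J_\nu\to J$ in $\J$, and let $\omega$ tame $J$ along $Q$. For $\nu$ large, the $\omega$-areas of the non-constant $J_\nu$-holomorphic spheres in $Q$ have a uniform positive lower bound. A sequence of such spheres with bounded area has a subsequence which Gromov converges to a stable $J$-holomorphic map of genus $0$ (\cite[Proposition 4.1.4 and Theorem 5.3.1]{MDS}; only the compactness of $Q$ matters).
\item[(F2)] Distinct $J$-curves have non-negative intersection number. Since $c_1=0$, a $J$-curve $C$ satisfies $C^2\geq-2$, with equality if it is embedded \cite[\S 2.6]{MDS}.
\item[(F3)] The linearized Cauchy--Riemann operator of a $J$-curve $u$ has real index $4$. If $u$ is an immersion, its normal bundle has degree $-2$, and the kernel of this operator is $du(H^0(S,TS))$ (\cite{HLS}, \cite[Theorem C.1.10]{MDS}).
\item[(F4)] A complex vector bundle over $S$ with an antilinear involution lifting $c_S$ is determined up to isomorphism by its rank and degree \cite[Propositions 4.1 and 4.2]{bishurt}.
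\end{itemize}

Let $P$ be a compact manifold and $\delta:P\to\J$ a smooth family. We denote by $\M_m(\delta)$ the space of pairs made of a point $t\in P$ and a $c_X$-invariant set of $m$ distinct $\delta(t)$-curves in $Q^\circ$. Such a set is parameterized by an equivariant map $u:\Sigma\to X$, where $\Sigma$ is a disjoint union of $m$ spheres. Unless otherwise stated, its linearized operator $D_u$ acts on invariant sections, where it has index $2m$. The point $(t,u)$ is \emph{regular} if the map
\begin{equation}\label{kappa}
\dot t\in T_tP\longmapsto [d_t\delta(\dot t)\circ du\circ j]\in\coker D_u
\end{equation}
is onto. The equivariant reparameterizations form a group of dimension $3m$. Hence $\M_m(\delta)$ is a manifold of dimension $\dim P-m$ near a regular point.

\begin{lemma}\label{generic}
Suppose that $\dim P\leq2$. After an arbitrarily small perturbation of $\delta$, fixed on $\partial P$, the following holds over the interior of $P$. All the points of all the spaces $\M_m(\delta)$ are regular, and for each point of $\M_2(\delta)$ the union of the two curves has only transverse double points. In particular, $\delta(t)$ has at most $\dim P$ curves in $Q^\circ$, and it has two for at most countably many $t$.
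\end{lemma}

\begin{proof}
The argument is standard (compare \cite{wel1,ohzhu}). Let $A\subset\Sigma$ be a finite invariant set and $p>2$, and forget the invariance of sections for a moment. Consider the operator
\[
(v,\dot J)\longmapsto D_uv+\dot J\circ du\circ j,
\]
where $v$ is of Sobolev class $L^{2,p}$ with zero $1$-jet on $A$, and $\dot J$ vanishes near $u(A)$. We claim that it maps onto the forms of class $L^{1,p}$ which vanish on $A$. Its range is closed, since $D_u$ is Fredholm. Let $\eta\in(L^{1,p})^*$ annihilate the range. Outside $A$ it solves $D_u^*\eta=0$, so it is smooth there. Each component of $\Sigma$ has an open set of injective points of $u$, on which $\dot J\circ du\circ j$ is arbitrary and $\eta$ therefore vanishes. By unique continuation, $\eta$ is supported in $A$. Being continuous on $L^{1,p}$, it is a combination of Dirac masses, which proves the claim. By averaging, the claim also holds for invariant data.

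Thus the universal moduli space, over a Banach space of smooth perturbations of $\delta$ vanishing on $\partial P$, is cut out transversally over the interior of $P$. Moreover, the complex linear $1$-jet of $u$ on $A$ varies submersively on it, subject only to invariance. The Sard--Smale theorem gives regularity.

If $u(\Sigma)$ has a singularity other than a transverse double point, then some set of $k$ points of $\Sigma$ satisfies $N>k$ complex conditions on the $1$-jet. This set is a critical point ($k=1$, $N=2$), a fiber of $u$ made of two tangent smooth branches ($k=2$, $N=3$), or a fiber with $k\geq3$ points ($N=2k-2$). It is either invariant or disjoint from its conjugate, so its existence lowers the dimension by $N-k$ or $2(N-k)$. By Sard--Smale again, it does not occur in the zero-dimensional space $\M_2(\delta)$. Finally, any finite set of curves is contained in an invariant one, which gives the last sentence.
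\end{proof}

\subsection{Cycles and their weight}

Fix a class $d\in H_2(X,\Z)$ with $(c_X)_*d=-d$ which is primitive, that is, not of the form $ke$ with $k\geq2$. A \emph{cycle} of $J$ is a non-empty finite sum $Z=\sum k_iC_i$ of distinct $J$-curves, its \emph{components}, with positive integer coefficients. Its \emph{weight} is $w(Z)=\sum k_i$. A non-constant stable map of genus $0$ defines a cycle, which has weight $1$ only if the map is a simple map from $S$.

\begin{definition}
A $d$-cycle is a $c_X$-invariant cycle of class $d$ whose support is connected and contained in $Q$. We denote by $\J_n=\J_n(Q,d)$ the set of $J\in\J$ all of whose $d$-cycles lie in $Q^\circ$ and have weight at most $n$.
\end{definition}

Since $d$ is primitive, a $d$-cycle of weight at least $2$ has at least two components.

\begin{lemma}\label{compact}
Let $J_\nu\to J$ in $\J$ and let $Z_\nu$ be a $d$-cycle of $J_\nu$. Along a subsequence, $Z_\nu$ has a constant weight $w$ and a constant number $r$ of components, and converges to a $d$-cycle $Z$ of $J$ with $w(Z)\geq w$. If $w(Z)=w$, then each component of $Z_\nu$ converges smoothly to a $J$-curve, so that $Z$ has at most $r$ components. In particular, $\J_n$ is open.
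\end{lemma}

\begin{proof}
By (F1) the weights are bounded. Along a subsequence, $Z_\nu=\sum_{i=1}^rk_iC_{i,\nu}$ with fixed $k_i$, and $C_{i,\nu}$ converges to a stable map with cycle $Y_i$. The class, the invariance and the connectedness pass to the limit $Z=\sum k_iY_i$. We have $w(Z)=\sum k_iw(Y_i)\geq\sum k_i$, with equality only if every $Y_i$ has weight $1$.
\end{proof}

\subsection{$Spin$ structures and admissible frames}\label{spinpar}

Let $F$ be the bundle of oriented frames of $TX$, with the involution
\[
\overline{c}(v_1,v_2,v_3,v_4)=(dc_Xv_1,-dc_Xv_2,dc_Xv_3,-dc_Xv_4).
\]
An \emph{oriented real $Spin$ structure} $\ssp$ consists of a $Spin$ double cover $\widetilde F\to F$ and a lift $\sigma$ of $\overline{c}$ to $\widetilde F$. The other lift gives the opposite structure. We fix such an $\ssp$. The surface $\R X$ is then orientable \cite[Theorem 1]{wangs}, and we view a $Spin$ structure on it as a double cover of its bundle of non-zero tangent vectors, non-trivial on each fiber.

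We also fix a $Spin$ structure $\zeta_\beta$ on $\R X$ for each $\beta\in H_1(\R X,\Z/2\Z)$. In \cite{cretois}, it is chosen so that the tangent field of a generic immersed circle of class $\beta$ lifts to a loop exactly when the circle has an odd number of double points. Our proof works for every choice of $\zeta=(\zeta_\beta)$. This is convenient because the data $(\ssp,\zeta)$ can then be pulled back by an equivariant local diffeomorphism $p$, with $(p^*\zeta)_\beta=p^*(\zeta_{p_*\beta})$.

Let $u$ be a real $J$-curve. A \emph{real frame} along $u$ is a complex frame $f=(e_1,e_2)$ of $u^*TX$ such that $dc_X\circ e_i=e_i\circ c_S$. Real frames exist by (F4). The map $(e_1,Je_1,e_2,Je_2):S\to F$ is equivariant and has two lifts $\tilde f$ to $\widetilde F$.

\begin{definition}
The real frame $f$ is positive if $\sigma\circ\tilde f=\tilde f\circ c_S$. It is admissible if it is positive and if, when $\R S\neq\emptyset$, the loop $e_1|_{\R S}$ lifts to a loop in $\zeta_{[u(\R S)]}$.
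\end{definition}

\subsection{Main result}\label{mainsect}

For a real curve $u$, let $\aut\subset H^0(S,TS)$ be the space of $c_S$-invariant holomorphic vector fields, and set
\[
\ddet(u)=\ddet(D_u)\otimes(\Lambda^3\aut)^*,\qquad \ddet(D_u)=\Lambda^{\max}\ker D_u\otimes(\Lambda^{\max}\coker D_u)^*.
\]
This is the determinant line of the projection from the universal moduli space of real curves to $\J$. We orient its two factors as in \cite[\S 3.1]{cretois}.

A real frame $f$ defines a complex linear Cauchy--Riemann operator $\DB_f$ on $u^*TX$, for which $e_1$ and $e_2$ are holomorphic. On invariant sections it is onto, with kernel $\R e_1\oplus\R e_2$. Transporting $e_1\wedge e_2$ through the affine space of equivariant Cauchy--Riemann operators gives an orientation $o(f)$ of $\ddet(D_u)$. We use $o(f)$ with $f$ admissible.

Let $\vol$ be the complex volume form on $H^0(S,TS)$ with $\vol(\partial_z,z\partial_z,z^2\partial_z)=1$. It does not depend on the coordinate $z$, because $PGL_2(\C)$ has no non-trivial character. For $c_S(z)=\overline z$ and for $c_S(z)=-1/\overline z$, the space $\aut$ is oriented in \cite{cretois} by the respective bases
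\[
(1+z^2,\ 1-z^2,\ z)\,\partial_z\qquad\text{and}\qquad(-1-z^2,\ i(1-z^2),\ iz)\,\partial_z .
\]
Both have volume $2$. So $\vol$ is real on $\aut$, and the orientation of $\aut$ is the one given by $\vol>0$.

\begin{theo}\label{first}
These rules define an orientation of $\ddet(u)$. It is independent of the parameterization, continuous in $(u,J)$, and compatible with the pullback of $(\ssp,\zeta)$ by equivariant local diffeomorphisms. Replacing $\ssp$ by its opposite reverses it.
\end{theo}

Let $\gamma$ be a smooth map from a closed oriented $1$-manifold to $\J$. We call it \emph{generic} if it takes values in $\J_1$ and all the points of $\M_1(\gamma)$ of class $d$ are regular. These points are finite in number by Lemma \ref{compact}. At each of them $\ker D_u=du(\aut)$, so $\ddet(u)=(\coker D_u)^*$, and \eqref{kappa} is an isomorphism between oriented lines. We call its sign the \emph{sign} of the curve, and we denote by $\chi_d(\gamma)$ the sum of these signs.

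\begin{theo}\label{second}
Let $P$ be a compact oriented surface, let $n\geq1$, and let $\delta:P\to\J_n$ be a smooth family whose restriction to $\partial P$ is generic. Then $\chi_d(\delta|_{\partial P})=0$.
\end{theo}

Let us deduce the theorem of the introduction. Take $X$ closed and $Q=X$. By (F1), $\J$ is the increasing union of the open sets $\J_n$, so every compact family lies in one of them. Generic loops are dense by Lemma \ref{generic}, and $\chi_d(\gamma)$ is the integer $\chi_d^{\ssp}(X,\Omega,c_X;\gamma)$. The definition of $\J$ involves no particular symplectic form. Hence a homotopy of $\gamma$, or of the pair $(\Omega,\gamma)$, is a cylinder in $\J$, and Theorem \ref{second} applies. The real structures tamed by a given form make up a contractible space \cite[Proposition 1.1]{wel1}. So the count along a loop with $\gamma(t)$ tamed by $\omega_t$ for all $t$ depends only on the homotopy class of $\Omega$.

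The structures in \cite{cretois} are of class $C^l$ with $l$ large. This makes no difference. A homotopy can be approximated by a smooth one, and by compactness and the implicit function theorem a small perturbation of a generic loop is generic with the same count.

\section{Proof of the invariance}

\subsection{Orientations -- Proof of Theorem \ref{first}}\label{prooffirst}

Call a function or a matrix $A$ on $S$ \emph{real} if $A\circ c_S=\overline A$. The group $\mathcal G$ of real maps $S\to GL_2(\C)$ acts simply transitively on the real frames. The sign $o(fA)/o(f)$ is locally constant in $A$. It does not depend on $f$, since any two real frames differ by an automorphism of the bundle. It therefore defines a morphism $\pi_0(\mathcal G)\to\{\pm1\}$.

The $Spin$ double cover restricts over $GL_2(\C)$ to $\{(A,\lambda)\,|\,\lambda^2=\det A\}$, and $\sigma$ intertwines the actions of $(A,\lambda)$ and $(\overline A,\overline\lambda)$. So $A\in\mathcal G$ preserves positivity if $\det A$ is the square of a real function, and reverses it otherwise. In particular $\diag(1,-1)$ reverses positivity. It also reverses $o(f)$, and it does not change $e_1$.

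Suppose that $\det A=\lambda^2$ with $\lambda$ real. Write $\lambda=e^g$, so that $g\circ c_S=\overline g+2\pi ik$ for some integer $k$. Then $h=g-\pi ik$ is real and $\det A=e^{2h}$. Hence $A$ is homotopic in $\mathcal G$ to $e^{-h}A$, and then by the Gram--Schmidt process to a map with values in $SU(2)$.

If $\R S=\emptyset$, real maps to $SU(2)$ are sections of an $S^3$-bundle over $\R P^2$, and are all homotopic. If $\R S\neq\emptyset$, they are maps from a hemisphere to $SU(2)$ with boundary in $SO(2)$. These are classified by $\pi_2(SU(2),SO(2))=\pi_1(SO(2))=\Z$, that is, by the number of turns which they add to $e_1|_{\R S}$. Admissibility is preserved exactly when this number is even.

In both cases admissible frames exist, and any two of them differ by a square in $\pi_0(\mathcal G)$. They thus give the same orientation. The construction is natural under isomorphisms, and admissible frames extend to nearby curves. Together with the remark on $\diag(1,-1)$, this gives the other assertions. \qed

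\subsection{Unfolding the reducible curves -- Proof of Theorem \ref{second}}\label{proofsecond}

\begin{lemma}\label{weightone}
Theorem \ref{second} holds for $n=1$.
\end{lemma}

\begin{proof}
Perturb $\delta$ as in Lemma \ref{generic}. The points of class $d$ in $\M_1(\delta)$ form a $1$-manifold, which is compact by Lemma \ref{compact}. Its tangent line is $\ddet(u)\otimes\det(TP)$, so it is oriented by Theorem \ref{first}. Up to a global sign, $\chi_d(\delta|_{\partial P})$ is the signed count of its boundary.
\end{proof}

Consequently $\chi_d$ extends, by approximation, to all the loops in $\J_1$. It is invariant under homotopy in $\J_1$ and vanishes on the boundaries of surfaces in $\J_1$. The only degeneration that we need to examine is the following one.

\begin{prop}\label{atwo}
Let $\delta$ be a family in $\J$ parameterized by a disc centered at $0\in\R^2$. Let $(0,\{C_1,C_2\})$ be a regular point of $\M_2(\delta)$, where $C_1$ and $C_2$ are embedded and meet transversally at a single point, and let $d=[C_1]+[C_2]$. Then $\delta(t)\in\J_1$ for small $t\neq0$, and $\chi_d$ vanishes on the small circles around $0$.
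\end{prop}

We prove this proposition in \S\ref{proofatwo}, after deducing the theorem from it.

\begin{proof}[Proof of Theorem \ref{second}]
We argue by induction on $n$, for all the data $(X,c_X,Q,d,\ssp,\zeta)$ at once. By approximation, the statement for a given $n$ extends to all families with $\delta(\partial P)\subset\J_1$. Let $n\geq2$ and perturb $\delta$ as in Lemma \ref{generic}. The set $B=P\setminus\delta^{-1}(\J_1)$ is compact, countable and disjoint from $\partial P$.

\medskip
\textbf{Step 1: localization.} It suffices to prove the following statement.
\begin{itemize}
\item[($*$)] Every $t_0\in B$ has a neighborhood $V$ such that $\chi_d(\delta|_{\partial R})=0$ for every compact subsurface $R\subset V$ with $\partial R\cap B=\emptyset$.
\end{itemize}
Indeed, as $B$ is countable, each of its points lies in arbitrarily small discs whose boundaries avoid $B$. So $B$ is a finite disjoint union of compact sets, each contained in some $V$. Thicken them to disjoint subsurfaces $R_i$. We conclude by applying ($*$) to each $R_i$, and Lemma \ref{weightone} to the rest of $P$.

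\medskip
\textbf{Step 2: the universal cover.} Fix $t_0\in B$ and let $J_0=\delta(t_0)$. There are exactly two $J_0$-curves $C_1,C_2$ in $Q^\circ$. Their union $C$ is connected and invariant, and has only transverse double points. Let $U\subset Q^\circ$ be an invariant open regular neighborhood of $C$, and let $p:\tU\to U$ be its universal cover.

The deck group $G$ is the fundamental group of the dual graph of $C$, so it is free. The preimage $p^{-1}(C)$ is a union of embedded spheres $C_v$, indexed by the vertices of the tree which covers this graph. Two spheres meet, once and transversally, exactly when their vertices are adjacent. The classes $[C_v]$ form a basis of $H_2(\tU,\Z)$, and $C_v^2=-2$ by (F2). The $C_v$ are the only $p^*J_0$-curves, because any such curve projects onto $C_1$ or $C_2$.

Consider the classes $e$ of the cycles $Z_e=\sum k_vC_v$ which have connected support and weight at most $n$, whose image in $H_2(X,\Z)$ is $d$, and such that $(c_e)_*e=-e$ for some lift $c_e$ of $c_X$ to $\tU$. The group $G$ is torsion-free and acts freely on the vertices, so it acts freely on these classes. It follows that $c_e$ is unique, and that the deck transformation $c_e^2$ is the identity. There are finitely many orbits, since the tree is locally finite and has two orbits of vertices. Let $E$ be a set of representatives.

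For $e\in E$, choose a compact $c_e$-invariant neighborhood $Q_e$ of the support of $Z_e$. The class $e$ is primitive because $d$ is. With the pullback of $(\ssp,\zeta)$, the data $(\tU,c_e,Q_e,e)$ are thus of the kind considered in the theorem, and $Z_e$ is the only $e$-cycle of $p^*J_0$. By Lemma \ref{compact}, $p^*J\in\J_n(Q_e,e)$ for $J$ close to $J_0$. If moreover $J\in\J_1(Q,d)$, then $p^*J\in\J_1(Q_e,e)$, since an $e$-cycle projects to a $d$-cycle of at least the same weight.

We claim that, for $J$ close to $J_0$, the map $p$ induces a bijection
\[
\bigsqcup_{e\in E}\{c_e\text{-real }p^*J\text{-curves of class }e\text{ in }Q_e\}\longrightarrow\{\text{real }J\text{-curves of class }d\text{ in }Q\}.
\]
The projected maps are simple because $d$ is primitive. Two curves with the same projection differ by some $g\in G$. Their classes lie in $E$, so they coincide, and $g=1$.

For surjectivity, consider real $J_\nu$-curves $u_\nu$ of class $d$ in $Q$, with $J_\nu\to J_0$. It suffices to lift a subsequence. Along a subsequence, $u_\nu$ converges to a stable map with image in $C$ and weight at most $n$. The domain of this map is simply connected, so it lifts to $\tU$, and suitable lifts $\tilde u_\nu$ converge to the lifted map. Let $e$ be their common class for large $\nu$. Since $\tilde u_\nu\circ c_S$ lifts $c_X\circ u_\nu$, it equals $\tilde c\circ\tilde u_\nu$ for some lift $\tilde c$ of $c_X$, and then $\tilde c_*e=-e$. After a deck transformation we thus have $e\in E$ and $\tilde c=c_e$, and $\tilde u_\nu$ lies in $Q_e$ for large $\nu$. This proves the claim.

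The bijection identifies the linearized operators, and it preserves the signs by Theorem \ref{first}. So if $V$ is small and $R$ is as in ($*$), then
\begin{equation}\label{sum}
\chi_d(\delta|_{\partial R})=\sum_{e\in E}\chi_e(p^*\delta|_{\partial R}).
\end{equation}

\medskip
\textbf{Step 3: each term of \eqref{sum} vanishes when $V$ is small.}

\emph{Suppose that $Z_e$ has one component.} Its weight is $1$, because $e$ is primitive. Then $p^*\delta(V)\subset\J_1(Q_e,e)$ and Lemma \ref{weightone} applies.

\emph{Suppose that $Z_e=kC_v+lC_w$ has two components.} Then
\[
e^2=-2\big((k-l)^2+kl\big).
\]
Unless $k=l=1$, this is less than $-2$, and by (F2) there is no curve of class $e$ to count. If $k=l=1$, the two spheres lie over different components of $C$, because $d$ is primitive. The pair $\{C_v,C_w\}$ then has the same linearized operator as $\{C_1,C_2\}$, so it is a regular point of $\M_2(p^*\delta)$. By Proposition \ref{atwo}, $\chi_e$ vanishes on all the loops in a small punctured disc around $t_0$.

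\emph{Suppose that $Z_e$ has at least three components.} By the equality case of Lemma \ref{compact}, $p^*J_0$ has an open neighborhood $\mathcal N\subset\J_n(Q_e,e)$ in which every $e$-cycle of weight $n$ has at least three components. Take $V$ such that $p^*\delta(V)\subset\mathcal N$. Apply Lemma \ref{generic}, on the manifold $(\tU,c_e)$, to perturb the family $p^*\delta|_R$ inside $\mathcal N$. Over the interior of $R$, the $e$-cycles now have at most two components, hence weight less than $n$. Over $\partial R$ the family is unchanged and lies in $\J_1(Q_e,e)$. So the new family lies in $\J_{n-1}(Q_e,e)$, and $\chi_e(p^*\delta|_{\partial R})=0$ by induction.
\end{proof}

\subsection{Contribution of two spheres -- Proof of Proposition \ref{atwo}}\label{proofatwo}

We first express the sign of an embedded holomorphic curve in terms of a period. This gives the proposition for a model family, to which we then deform the given one.

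\subsubsection{Signs in the integrable case}

For an embedded real curve $u$, set $q(u)=1$ if $\R S\neq\emptyset$ and the tangent field of $u(\R S)$ lifts to a loop in $\zeta_{[u(\R S)]}$. Set $q(u)=0$ otherwise. Thus $q(u)=0$ when $u(\R S)$ is empty or bounds a disc in $\R X$.

\begin{lemma}\label{sign}
Let $(I_t)$ be a path of integrable structures in $\J$, with a smooth family of nowhere vanishing holomorphic $2$-forms $\theta_t$ such that $c_X^*\theta_t=\overline{\theta_t}$. Let $u$ be an embedded $I_0$-curve and let $\Pi(t)=\int_Su^*\theta_t$.
\begin{enumerate}
\item The map $\eta\mapsto\int_S\theta_0(du\wedge\eta)$ identifies $H^1(S,u^*TX)$ with $\C$, and it sends the class of $\dot I\circ du\circ j$ to $2\Pi'(0)$.
\item Suppose that $u$ is real, that the real frames with $\theta_0(e_1,e_2)=1$ are positive, and that $\Pi'(0)\neq0$. Then $u$ is regular and has sign $\epsilon_{q(u)}\sgn(\operatorname{Im}\Pi'(0))$, where $\epsilon_0,\epsilon_1\in\{\pm1\}$ are universal constants.
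\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_S$ be the canonical bundle of $S$. The map $w\mapsto\theta_0(du(\cdot),w)$ gives an exact sequence
\[
0\to TS\to u^*TX\to K_S\to0,
\]
so $H^1(S,u^*TX)=H^1(S,K_S)$, which integration identifies with $\C$. Let $\xi\in TS$, $v=du(\xi)$ and $\eta=\dot I\circ du\circ j$. Differentiating $\theta_t(v,I_tv)=0$ gives $\theta_0(v,\dot Iv)=-\dot\theta(v,I_0v)$. Hence
\[
\theta_0(v,\eta(j\xi))-\theta_0(I_0v,\eta(\xi))=-2\theta_0(v,\dot Iv)=2\,u^*\dot\theta(\xi,j\xi),
\]
which proves (1).

When $u$ is real, (1) identifies $\coker D_u$ with $i\R$. We must show that the resulting orientation of $i\R$ depends only on $q(u)$. The exact sequence splits holomorphically, as $H^1(S,\mathcal O(4))=0$, and by averaging it splits equivariantly. So $u^*TX=TS\oplus K_S$, with its natural real structure and with
\[
\theta_0((\xi,\alpha),(\xi',\alpha'))=\alpha'(\xi)-\alpha(\xi').
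\]
A real frame with $\theta_0(e_1,e_2)=1$ is admissible if $\R S=\emptyset$. Otherwise it is admissible exactly when $e_1|_{\R S}$ makes $q(u)+1$ turns modulo $2$ relative to the tangent field. Thus the orientation depends only on $q(u)$ and on the type of $c_S$. It remains to compare the two involutions $c_\pm(z)=\pm1/\overline z$ when $q(u)=0$.

The vector fields $a=i(1+z^2)\partial_z$ and $b=(1-z^2)\partial_z$ have no common zero. Using the round Hermitian metric, define the $(1,0)$-forms
\[
a^*=\frac{\langle\cdot,a\rangle}{|a|^2+|b|^2},\qquad b^*=\frac{\langle\cdot,b\rangle}{|a|^2+|b|^2},
\]
and let $e_1=(a,-b^*)$ and $e_2=(b,a^*)$. This frame is real for $c_+$, changes sign under $z\mapsto-z$, and satisfies $\theta_0(e_1,e_2)=1$. On the circle $z=e^{i\phi}$ we have $e_1=(2\cos\phi\,\partial_\phi,\frac12\sin\phi\,d\phi)$, which makes one turn. So $(e_1,e_2)$ is admissible for $c_+$, and $(ie_1,-ie_2)$ is admissible for $c_-$.

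These two frames define the same operator $\DB_f$. The segment from $\DB_f$ to the Dolbeault operator of $TS\oplus K_S$ consists of complex linear operators which commute with both $c_+$ and $c_-$. Their real determinant lines are the fixed loci of $c_+$ and $c_-$ in their complex determinant lines. The involution $c_+c_-:z\mapsto-z$ acts on the latter by a sign which is constant along the segment. This sign is $+1$, as it fixes $e_1\wedge e_2$. So the two real determinant lines coincide, and so do their orientations, since $ie_1\wedge(-ie_2)=e_1\wedge e_2$.

At the other end of the segment, we obtain the same ray in $\Lambda^3H^0(S,TS)\otimes H^1(S,K_S)^*$ for $c_+$ and $c_-$. In both cases $\aut$ is oriented by the ray $\vol>0$ in the first factor. So the two orientations of $i\R\subset H^1(S,K_S)$ agree.
\end{proof}

\subsubsection{The model}\label{model}

We use the simultaneous resolution of the $A_2$ singularity. For $t=(t_1,t_2)\in\C^2$, glue three copies of $\C^2$, with coordinates $(x_k,y_k)$ for $k=0,1,2$, by
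\[
x_k=1/y_{k-1},\qquad x_ky_k=x_{k-1}y_{k-1}-t_k\qquad(k=1,2).
\]
This gives a smooth family of complex surfaces $M_t$. The fiber $M_0$ is the minimal resolution of $\{xy=z^3\}$, and in particular it is K\"ahler. It contains the two $(-2)$-spheres $C'_k=\{x_{k-1}=0\}\cup\{y_k=0\}$, which meet transversally at $x_1=y_1=0$. The identity
\begin{equation}\label{primitive}
x_{k-1}\,dy_{k-1}-x_k\,dy_k=t_k\frac{dy_{k-1}}{y_{k-1}}-d(x_ky_k)
\end{equation}
shows that the forms $dx_k\wedge dy_k$ agree on the overlaps. We consider two real structures on $M_t$, each defined for $t$ in a real plane $T\subset\C^2$.
\begin{itemize}
\item[(a)] $T=\R^2$, and $c$ is the complex conjugation in each chart. It preserves $C'_1$ and $C'_2$. We set $\theta_t=dx_k\wedge dy_k$.
\item[(b)] $T=\{t_2=-\overline{t_1}\}$, and $c$ sends the point $(x,y)$ of chart $k$ to the point $(\overline y,\overline x)$ of chart $2-k$. It exchanges $C'_1$ and $C'_2$. We set $\theta_t=i\,dx_k\wedge dy_k$.
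\end{itemize}
In both cases $c^*\theta_t=\overline{\theta_t}$. Let $U'$ be a relatively compact invariant regular neighborhood of $C'=C'_1\cup C'_2$ in $M_0$. For small $t\in T$, an invariant connection on the family identifies $U'$ equivariantly with an open subset of $M_t$. We obtain complex structures $I_t$ and forms $\theta_t$ on $U'$. We take for $Q$ any invariant compact neighborhood of $C'$ in $U'$.

\begin{lemma}\label{modelcount}
The pair $\{C'_1,C'_2\}$ is a regular point for the family $(I_t)_{t\in T}$. For any data $(\ssp,\zeta)$ on $(U',c)$, this family satisfies the conclusion of Proposition \ref{atwo}.
\end{lemma}

\begin{proof}
Cut $C'_k$ along $|y_{k-1}|=1$. By Stokes's theorem and \eqref{primitive}, the period of $\theta_t$ on $C'_k$ is $2\pi it_k$ in case (a), and $-2\pi t_k$ in case (b). By Lemma \ref{sign}(1), the map \eqref{kappa} is injective. Its target has dimension $2$, so the pair is regular.

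Let $\Pi(t)$ be the period of $\theta_t$ on $d=[C'_1]+[C'_2]$. It is a non-zero linear function from $T$ to $i\R$, and a $d$-cycle can exist only if $\Pi(t)=0$. This means that $t=(-\tau,\tau)$ with $\tau\in\R$. For such a $t\neq0$,
\[
\Gamma_\tau=\{x_0=0\}\cup\{x_1y_1=\tau\}\cup\{y_2=0\}
\]
is an embedded real sphere, which converges to $C'_1+C'_2$ as $\tau\to0$. Since $\Gamma_\tau^2<0$, every $d$-cycle contains it by (F2), and the remainder has zero area. So it is the only $d$-cycle. Hence $I_t\in\J_1$ for small $t\neq0$, and a small circle around $0$ carries exactly two curves $\Gamma_\tau$ and $\Gamma_{-\tau}$. The derivative of $\operatorname{Im}\Pi$ along the circle has opposite signs at these two points.

We now apply Lemma \ref{sign}(2). The complex frames of $(TU',I_t)$ with $\theta_t(e_1,e_2)=1$, for $t$ in a small disc, form an $SL_2(\C)$-bundle over a simply connected space. This bundle is simply connected, so its map to $F$ lifts to $\widetilde F$, and the lift is equivariant either everywhere or nowhere. Replacing all the $\theta_t$ by $-\theta_t$ if necessary, the positivity assumption therefore holds for both curves. It remains to see that $q(\Gamma_\tau)=q(\Gamma_{-\tau})$.

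In case (a), the real parts of $\Gamma_{\pm\tau}$ are the two smoothings of the crossing of the circles $\R C'_1$ and $\R C'_2$. Each is the oriented smoothing for suitable orientations of the circles. So in the bundle of non-zero tangent vectors, its tangent field is homologous modulo $2$ to the sum of the tangent fields of $\R C'_1$ and $\R C'_2$. This class does not depend on the orientations. The two curves thus have the same class $\beta$ and the same $q$.

In case (b), the real part of $\Gamma_\tau$ is $\{y_1=\overline{x_1},\ |x_1|^2=\tau\}$. It is empty or bounds a disc, so $q=0$ for both curves.
\end{proof}

\subsubsection{Deformation to the model}

\begin{proof}[Proof of Proposition \ref{atwo}]
Let $C=C_1\cup C_2$ and $J_0=\delta(0)$. Call \emph{regular disc} any family which satisfies the hypotheses of the proposition for these same two surfaces. We have $d\cdot C_k=-1$. So by (F2), and by considering areas, $C_1+C_2$ is the only $d$-cycle at the center of a regular disc. By Lemma \ref{compact}, the $d$-cycles at nearby parameters are close to it. We may therefore replace $X$ and $Q$ by smaller neighborhoods of $C$ whenever we wish.

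\medskip
\textbf{Step 1: the count is constant along a path of regular discs.} Let $(\delta_s)_{s\in[0,1]}$ be a smooth path of regular discs. Suppose that $\delta_{s_\nu}(t_\nu)\notin\J_1$, with $t_\nu\to0$ and $s_\nu\to s$. By Lemma \ref{compact}, along a subsequence, these structures carry invariant pairs of curves which converge smoothly to $\{C_1,C_2\}$. By regularity and the implicit function theorem with parameter $s$, such a point of $\M_2(\delta_{s_\nu})$ is $(0,\{C_1,C_2\})$ for large $\nu$, so $t_\nu=0$. Hence there is a $\rho>0$ such that $\delta_s(t)\in\J_1$ for all $s$ and all $0<|t|\leq\rho$. A constant path gives the first assertion of the proposition. In general, the small circles of $\delta_0$ and $\delta_1$ are homotopic in $\J_1$, so they have the same count.

\medskip
\textbf{Step 2: placing the model in $X$.} Use model (a) if $c_X$ preserves $C_1$ and $C_2$, and model (b) if it exchanges them. The node of $C$ is a real point. So there is an equivariant homeomorphism $h:C'\to C$ which is biholomorphic on each component. In a chart centered at the node in which $c_X$ is linear, set
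\[
\varphi_0(x_1,y_1)=h(x_1,0)+h(0,y_1).
\]
This is an equivariant local diffeomorphism extending $h$, and its differential at the node is complex linear.

The normal bundles of $C'_k$ and $C_k$ have the same degree. Hence $dh$ extends to an equivariant complex linear isomorphism $L_0:TM_0|_{C'}\to(TX|_C,J_0)$. In case (a) this follows from (F4), after rescaling the isomorphisms of normal bundles by real constants to match them at the node. In case (b) we construct $L_0$ over $C'_1$ and conjugate it. Using an invariant cutoff function with small support, we change $L_0$ into an isomorphism $L$ which equals $d\varphi_0$ near the node. It still extends $dh$, and it is as $C^0$-close to $L_0$ as we like.

The equivariant tubular neighborhood theorem, relative to a neighborhood of the node, gives an equivariant diffeomorphism between neighborhoods of $C'$ and $C$ which extends $h$, equals $\varphi_0$ near the node, and has differential $L$ along $C'$. We use it to regard $(I_t)$ as a second regular disc on a small neighborhood of $C$. Its center $I_0$ is as $C^0$-close to $J_0$ as we like, and it equals $J_0$ on $TC_1$ and $TC_2$.

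\medskip
\textbf{Step 3: joining the two discs.} The real structures which are $C^0$-close to $J_0$ can be written uniquely as $(1-W)J_0(1-W)^{-1}$, where $W$ is a small element of the vector space $\mathcal W$ of $J_0$-antilinear endomorphisms of $TX$ commuting with $dc_X$. They are all tamed by one form. In this chart, the two discs are
\[
t\mapsto\ell_0(t)+r_0(t)\qquad\text{and}\qquad t\mapsto W+\ell_1(t)+r_1(t),
\]
where $\ell_0,\ell_1:\R^2\to\mathcal W$ are linear, $r_0$ and $r_1$ vanish to second order, and $W$ vanishes on $TC_1$ and $TC_2$.

The curves $C_1$ and $C_2$ are holomorphic for all the structures $sW$, $s\in[0,1]$. By (F3), the cokernels $H_s$ of the linearized operator of the pair form a plane bundle over $[0,1]$. By the proof of Lemma \ref{generic}, the maps $\kappa_s:\mathcal W\to H_s$ induced by $\dot J\mapsto\dot J\circ du\circ j$ are onto. Reflect the parameter of the model if necessary, which does not affect the vanishing of its count. Then the isomorphisms $\kappa_0\ell_0$ and $\kappa_1\ell_1$ can be joined by a smooth path of isomorphisms $g_s:\R^2\to H_s$. A partition of unity in $s$ gives linear maps $\ell_s:\R^2\to\mathcal W$ joining $\ell_0$ to $\ell_1$, with $\kappa_s\ell_s=g_s$. Then
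\[
t\longmapsto sW+\ell_s(t)+(1-s)r_0(t)+sr_1(t)
\]
is a path of regular discs from $\delta$ to the model. Step 1 and Lemma \ref{modelcount} complete the proof.
\end{proof}

\end{document}
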